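\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vD}{\mathrm{D}}

\title[Two-bubbles with opposite signs]{A short proof of the nonexistence of radial
two-bubbles with opposite signs for the energy-critical wave equation}
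\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jendrej proved that, in any dimension $N\geq 3$, a radial solution of the focusing
energy-critical wave equation cannot converge to the difference of two ground states
with separated scales. We give a short proof of this theorem. The solution is split
into its positive and negative parts, and each part is compared with the stable
manifold of a single ground state. Conservation of energy then forces the larger of
the two unstable components to increase.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main result}
Fix $N\geq 3$, and put $p:=\frac{N+2}{N-2}$, $\kappa:=\frac{N-2}{2}$ and
$f(u):=|u|^{p-1}u$. Let $\cE$ be the space of radial pairs
$\bs u=(u,\dot u)\in\dot H^1(\bR^N)\times L^2(\bR^N)$. The \emph{energy}
\[
 E(\bs u):=\int\Big(\frac12\dot u^2+\frac12|\nabla u|^2-\frac{1}{p+1}|u|^{p+1}\Big)\ud x
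\]
is a $C^2$ function on $\cE$. It generates the focusing energy-critical wave equation
\begin{equation}\label{eq:nlw}\tag{NLW}
 \partial_t\bs u=X(\bs u),\qquad X(\bs u):=\big(\dot u,\ \Delta u+f(u)\big).
\end{equation}
For the Cauchy theory see \cite{KM,BCLPZ}. All we use from it is that solutions are
continuous in time with values in $\cE$, satisfy \eqref{eq:nlw} in the sense of
distributions, and have constant energy.

Both $E$ and the norm of $\cE$ are preserved by the rescaling
\[
 \bs v_\lambda:=(v_\lambda,\dot v_{\underline\lambda}),\qquad
 v_\lambda(x):=\lambda^{-\kappa}v(x/\lambda),\qquad
 \dot v_{\underline\lambda}(x):=\lambda^{-N/2}\dot v(x/\lambda).
\]
The \emph{ground state}
\[
 W(x):=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\kappa}
\]
satisfies $-\Delta W=W^p$. It gives the stationary solutions
$\pm\bs W_\lambda=(\pm W_\lambda,0)$, called \emph{bubbles}.

A radial solution that stays bounded in $\cE$ decomposes asymptotically into
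radiation and finitely many bubbles with separated scales. See Duyckaerts, Kenig and
Merle \cite{DKM} for $N=3$, and Jendrej and Lawrie \cite{JL}, with the references
given there, for $N\geq4$. When the radiation vanishes, the solution is a \emph{pure
multi-bubble}. Solutions with the energy of one bubble were studied by Duyckaerts and
Merle \cite{DM} and by Li and Zhang \cite{LZ}. Jendrej constructed a pure two-bubble
with equal signs for $N=6$ in \cite{J19}, and excluded opposite signs in every
dimension in \cite{J18}. This note gives a new proof of the latter result.

\begin{mainthm}\label{thm:main}
Let $N\geq3$ and $t_0<T_+\leq+\infty$. No solution $\bs u:[t_0,T_+)\to\cE$ of
\eqref{eq:nlw} satisfies
\begin{equation}\label{eq:two}
 \lim_{t\to T_+}\Big(\|\bs u(t)-\bs W_{\mu_1(t)}+\bs W_{\mu_2(t)}\|_\cE
 +\frac{\mu_1(t)}{\mu_2(t)}\Big)=0
\end{equation}
with positive functions $\mu_1,\mu_2$.
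\end{mainthm}

\begin{remark}
The statement in \cite{J18} also assumes $\mu_2(t)\ll T_+-t$ if $T_+$ is finite, and
$\mu_2(t)\ll t$ otherwise. These assumptions are not needed here.
\end{remark}

\begin{remark}
More is known in low dimensions. Radial pure multi-bubbles with two or more bubbles,
of any signs, have been excluded by Shen \cite{Shen} for $N=3$ (see the account in
\cite{Zhang}) and by Zhang \cite{Zhang} for $N\in\{4,5\}$. Zhang's proof combines the
stable manifold of \cite{J18}, used for the largest bubble, with the refined
modulation analysis of \cite{JL}. None of these results is used below.
\end{remark}

\begin{remark}
Several ideas are borrowed. Modulation around the stable manifold, the refined
unstable component $b$, its differential inequality and its role in the expansion of
the energy all come from \cite{J18}, where they are applied to the larger bubble.
Splitting into positive and negative parts is the classical way to show that a
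sign-changing solution of an elliptic equation has at least twice the least energy;
see for instance \cite{Weth}. Truncations of the series in
Proposition~\ref{prop:U} are the approximate solutions of \cite{DM,LZ}, and summing
such a series is an instance of the parameterization method \cite{CFL}.
\end{remark}

\subsection{Outline of the proof}
\mbox{}

\smallskip\noindent\textbf{Step 1.}
We obtain the stable manifold $a\mapsto\bs U^a$ of $\bs W$ as a power series. Its
convergence and its decay in space follow from the maximum principle.

\smallskip\noindent\textbf{Step 2.}
We write $\bs u=\bs v_1-\bs v_2$ according to the sign of $u$, so that
$E(\bs u)=E(\bs v_1)+E(\bs v_2)$ exactly. \emph{Both} parts are compared with the
stable manifold: $\bs v_j=(\bs U^{a_j}+\bs g_j)_{\lambda_j}$. Let
$\cN:=\|\bs g_1\|_\cE+\|\bs g_2\|_\cE$. The two profiles are positive whereas
$v_1v_2=0$, so the errors $g_j$ must cancel the overlap of the profiles. It follows
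that $\cN>0$ and that the influence of each bubble on the other is $O(\cN^2)$.

\smallskip\noindent\textbf{Step 3.}
Two computations near a single bubble show that the unstable components $b_1,b_2$
satisfy
\[
 \lambda_jb_j'=\nu b_j+O(\cN^2),\qquad \cN^2\lesssim|a_1b_1|+|a_2b_2|,
\]
with a constant $\nu>0$. Since $a_j\to0$, the positive function $\max(|b_1|,|b_2|)$
eventually increases. But \eqref{eq:two} makes it tend to $0$.

\smallskip
In comparison with \cite{J18}, Step~1 replaces the weighted estimates for the
linearized flow. Step~2 removes the truncated bubble, the localized and two-bubble
coercivity lemmas, and the computation of the interaction energy. Step~3 needs no
integration in time and no study of the limits of the scales. The only facts about
$W$ that we quote are the two classical ones in Section~\ref{ssec:lin}.

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the $L^2$ pairing,
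$\|\bs v\|_\cE^2:=\|\nabla v\|_{L^2}^2+\|\dot v\|_{L^2}^2$, and
\[
 \omega(\bs v,\bs w):=\la v,\dot w\ra-\la\dot v,w\ra,\qquad
 \Lambda:=\kappa+x\cdot\nabla,\qquad
 \Lambda_\cE\bs v:=\partial_\lambda\big|_{\lambda=1}\bs v_{1/\lambda}
 =\big(\Lambda v,(\Lambda+1)\dot v\big).
\]
Pairings with functions of size $O(W^p)$ are controlled by the weighted norms
\[
 \|v\|_*:=\int W^p|v|\ud x,\qquad \|\bs v\|_*:=\|v\|_*+\|\dot v\|_*.
\]
Since $0<W\leq1$ and $W^p\in L^1$, the H\"older and Sobolev inequalities give
$\|\bs v\|_*\lesssim\|\bs v\|_\cE$. Implicit constants never depend on $t$ or $a$.

\section{The stable manifold of $\bs W$}

\subsection{The linearized operator}\label{ssec:lin}
Let $L:=-\Delta-pW^{p-1}$. Its potential tends to zero at infinity and
$\la LW,W\ra<0$. By the standard theory of Schr\"odinger operators
\cite[Chapter~XIII]{RS}, the bottom of its spectrum is an eigenvalue $-\nu^2$, with
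$\nu>0$, whose eigenfunction $\cY$ is smooth, radial and satisfies
$0<\cY\lesssim\eee^{-c|x|}$ for some $c>0$. We normalize $\cY$ so that $\cY\leq W$.

The second fact is the nondegeneracy of $W$, see \cite[Appendix~D]{Rey} or \cite{BE}:
there is $c_0>0$ such that $\la Lg,g\ra\geq c_0\|\nabla g\|_{L^2}^2$ whenever
$g\in\dot H^1$ is orthogonal in $\dot H^1$ to $W$, $\Lambda W$ and all
$\partial_{x_i}W$. The conditions involving $\partial_{x_i}W$ are automatic for radial
$g$. Set
\[
 \cZ_1:=W^{p-1}\Lambda W=-\tfrac1p\Delta\Lambda W,\qquad \cZ_2:=W^p=-\Delta W.
\]
Subtracting from $g$ its $\dot H^1$-projection onto the span of $W$ and $\Lambda W$,
we obtain constants $c_1,C>0$ such that
\begin{equation}\label{eq:coer}
 \la Lg,g\ra\geq c_1\|\nabla g\|_{L^2}^2-C\big(\la\cZ_1,g\ra^2+\la\cZ_2,g\ra^2\big)
 \qquad\text{for all radial }g\in\dot H^1.
\end{equation}
Scale invariance of the $L^{p+1}$ norm gives $\la\cZ_2,\Lambda W\ra=0$. Hence the
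matrix
\begin{equation}\label{eq:M}
 M:=\begin{pmatrix}\la\cZ_1,\Lambda W\ra&-\la\cZ_1,\cY\ra\\
 \la\cZ_2,\Lambda W\ra&-\la\cZ_2,\cY\ra\end{pmatrix}
\end{equation}
is triangular with nonzero diagonal entries, and so is invertible.

\subsection{Construction of $\bs U^a$}

\begin{proposition}\label{prop:U}
There are $\eta>0$ and radial functions $U^a=W+a\cY+\sum_{k\geq2}a^k\phi_k$,
$|a|\leq\eta$, such that $\frac12W\leq U^a\leq2W$ and
\begin{equation}\label{eq:U}
 (\nu a\partial_a)^2U^a=\Delta U^a+f(U^a).
\end{equation}
The series for $U^a-W$ and all its derivatives in $a$ converge, uniformly for
$|a|\leq\eta$, in the norm
$\big\|\eee^{c|x|}(|\phi|+|\nabla\phi|+|\Delta\phi|)\big\|_{L^\infty}$.
\end{proposition}

\begin{proof}
For $k\geq2$ the operator $L_k:=L+k^2\nu^2\geq3\nu^2$ is invertible from $H^2$ to
$L^2$. If $\zeta\in H^2$ and $L_k\zeta\geq0$, then $\zeta\geq0$, because
$\zeta_-:=\max(-\zeta,0)$ satisfies
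$0\leq\la L_k\zeta,\zeta_-\ra=-\la L_k\zeta_-,\zeta_-\ra$. Since
$L_k\cY=(k^2-1)\nu^2\cY$, comparison with multiples of $\cY$ shows that
\[
 K_k\psi:=\cY^{-1}L_k^{-1}(\cY\psi)\qquad\text{satisfies}\qquad
 \|K_k\psi\|_{L^\infty}\leq(3\nu^2)^{-1}\|\psi\|_{L^\infty}.
\]

For small $\varepsilon>0$, let $\cA$ be the Banach algebra of power series
$\psi=\sum_{k\geq1}a^k\psi_k$ with radial coefficients and finite norm
$\|\psi\|_\cA:=\sum_k\varepsilon^k\|\psi_k\|_{L^\infty}$. On the ball
$\|\psi\|_\cA\leq2\varepsilon$ define
\[
 G(\psi):=\sum_{n\geq2}\binom pnW^{p-1}\Big(\frac{\cY}{W}\Big)^{n-1}\psi^n
 =:\sum_{k\geq2}a^kG_k(\psi).
\]
By the binomial formula, $\cY G(\psi)=f(W+\cY\psi)-f(W)-f'(W)\cY\psi$ for
$|a|\leq\varepsilon$. We have $G(0)=0$, and since $\cY\leq W\leq1$, the Lipschitz
constant of $G$ on the ball is $O(\varepsilon)$. Also $\|a\|_\cA=\varepsilon$. So for
small $\varepsilon$ the map
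\[
 \psi\mapsto a+\sum_{k\geq2}a^kK_kG_k(\psi)
\]
is a contraction of the ball. Let $\psi$ be its fixed point, and put
$\phi_k:=\cY\psi_k$. Then
\begin{equation}\label{eq:phik}
 \phi_1=\cY,\qquad (L+\nu^2)\phi_1=0,\qquad
 (L+k^2\nu^2)\phi_k=\cY G_k(\psi)\quad(k\geq2).
\end{equation}
It follows that $|\phi_k|+|\Delta\phi_k|\lesssim k^2\varepsilon^{-k}\eee^{-c|x|}$. The
interior gradient estimate on unit balls gives the same bound for $|\nabla\phi_k|$.
This proves the convergence statement with $\eta:=\varepsilon/2$. Moreover
$|U^a-W|\leq2\varepsilon\cY\leq\frac12W$. Multiplying the $k$th equation in
\eqref{eq:phik} by $a^k$ and summing gives \eqref{eq:U}.
\end{proof}

Define
\[
 \bs U^a:=(U^a,-\nu a\partial_aU^a),\qquad
 \bs P^a=(P^a,\dot P^a):=\partial_a\bs U^a.
\]
Then $\bs U^0=\bs W$, $P^0=\cY$, and \eqref{eq:U} becomes
\begin{equation}\label{eq:inv}
 X(\bs U^a)=-\nu a\bs P^a.
\end{equation}
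For radial $\phi$ one has $\partial_r(r\partial_r\phi)=r\Delta\phi-(N-2)\partial_r\phi$.
Hence $\Lambda_\cE\partial_a^n(\bs U^a-\bs W)$ and its gradient decay exponentially for
every $n\geq0$. In particular $\Lambda_\cE\bs U^a\in\cE$.

\begin{corollary}
For $|a|\leq\eta$ and $\bs g\in\cE$,
\begin{gather}
 \vD E(\bs U^a)\bs g=-\nu a\,\omega(\bs P^a,\bs g),\label{eq:DE}\\
 E(\bs U^a)=E(\bs W),\qquad\omega(\bs P^a,\Lambda_\cE\bs U^a)=0,\label{eq:iso}\\
 \omega\big(\bs P^a,\vD X(\bs U^a)\bs g\big)
 =\nu\,\omega(\bs P^a+a\partial_a\bs P^a,\bs g),\label{eq:DX}
\end{gather}
where $\vD X(\bs U^a)\bs g:=(\dot g,\Delta g+f'(U^a)g)$.
\end{corollary}

\begin{proof}
We have $\vD E(\bs U^a)\bs g=\omega(X(\bs U^a),\bs g)$, so \eqref{eq:inv} gives
\eqref{eq:DE}. The choice $\bs g=\bs P^a$ gives $\partial_aE(\bs U^a)=0$. For
$\bs g=\Lambda_\cE\bs U^a$ the left side of \eqref{eq:DE} vanishes by scale
invariance. This proves the second identity in \eqref{eq:iso} for $a\neq0$, and by
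continuity for $a=0$. Finally, \eqref{eq:DX} is obtained by differentiating
\eqref{eq:DE} in $a$, because
$\vD^2E(\bs U^a)(\bs P^a,\bs g)=-\omega(\bs P^a,\vD X(\bs U^a)\bs g)$.
\end{proof}

\section{Nonexistence of two-bubbles with opposite signs}

Throughout this section we suppose that $\bs u$ is a solution satisfying
\eqref{eq:two}. All statements concern times close to $T_+$, and limits are taken as
$t\to T_+$.

\subsection{Modulation of the positive and negative parts}
Let $\iota_1:=1$, $\iota_2:=-1$ and
\[
 \bs v_1:=\mathbf 1_{\{u>0\}}\bs u,\qquad\bs v_2:=-\mathbf 1_{\{u\leq0\}}\bs u.
\]
Thus $\bs u=\bs v_1-\bs v_2$ and $v_j=\max(\iota_ju,0)\in\dot H^1$. Almost everywhere
$\nabla v_1=\mathbf 1_{\{u>0\}}\nabla u$ and
$\nabla v_2=-\mathbf 1_{\{u\leq0\}}\nabla u$, so that
\begin{equation}\label{eq:split}
 \|\bs u\|_\cE^2=\|\bs v_1\|_\cE^2+\|\bs v_2\|_\cE^2,\qquad
 E(\bs u)=E(\bs v_1)+E(\bs v_2).
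\end{equation}
The next lemma is where the signs of the bubbles enter.

\begin{lemma}\label{lem:parts}
We have $\|\bs v_j-\bs W_{\mu_j}\|_\cE\to0$ for $j=1,2$, and
$E(\bs v_1)+E(\bs v_2)=2E(\bs W)$.
\end{lemma}

\begin{proof}
Since $-\Delta W_{\mu_j}>0$ and $v_j\geq\iota_ju$, we have
$\la\nabla W_{\mu_j},\nabla v_j\ra\geq\iota_j\la\nabla W_{\mu_j},\nabla u\ra$. Expanding
the squares and using \eqref{eq:split}, we get
\[
 \sum_{j=1}^2\|\bs v_j-\bs W_{\mu_j}\|_\cE^2\leq
 \|\bs u-\bs W_{\mu_1}+\bs W_{\mu_2}\|_\cE^2+2\la\nabla W_{\mu_1},\nabla W_{\mu_2}\ra.
\]
The last pairing equals $\|W_{\mu_1/\mu_2}\|_*$, which tends to $0$ by
Lemma~\ref{lem:overlap}. This proves the first claim. The second follows from it by
\eqref{eq:split} and conservation of energy.
\end{proof}

The parameters of the two bubbles are chosen independently of each other.

\begin{lemma}\label{lem:mod}
For $j=1,2$ there are $C^1$ functions $\lambda_j(t)>0$ and $a_j(t)$, with
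$\lambda_j/\mu_j\to1$ and $a_j\to0$, such that
\begin{equation}\label{eq:orth}
 \bs h_j:=\iota_j\bs u_{1/\lambda_j}-\bs U^{a_j}\qquad\text{satisfies}\qquad
 \la\cZ_1,h_j\ra=\la\cZ_2,h_j\ra=0.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. For $z\in L^1(W^p\ud x)$, $\sigma>0$ and $|a|<\eta$, let
\[
 \Phi_i(z;\sigma,a):=\la\cZ_i,z_{1/\sigma}-U^a\ra
 =\sigma^{-2}\la(\cZ_i)_\sigma,z\ra-\la\cZ_i,U^a\ra,\qquad i=1,2.
\]
The map $\Phi=(\Phi_1,\Phi_2)$ is $C^1$, because $|(x\cdot\nabla)^n\cZ_i|\lesssim W^p$
for $n\leq2$. It vanishes at $(W;1,0)$, where its Jacobian matrix in $(\sigma,a)$ is
\eqref{eq:M}. By the implicit function theorem, for $\|z-W\|_*$ small,
$\Phi(z;\cdot)$ has a unique zero $\Theta(z)$ in a fixed neighbourhood of $(1,0)$, and
$\Theta$ is $C^1$. By \eqref{eq:two} and Lemma~\ref{lem:overlap},
$\|\iota u_{1/\mu}-W\|_*\to0$. So we can define $\lambda$ and $a$ by
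$(\lambda/\mu,a):=\Theta(\iota u_{1/\mu})$, and this pair tends to $(1,0)$.

It remains to check regularity, as $\mu$ need not be continuous. The function
$t\mapsto v(t)$ is continuous in $L^{p+1}$, and $\|v-W_\mu\|_{L^{p+1}}\to0$. Hence
$\limsup_{s\to t}|\log(\mu(s)/\mu(t))|$ tends to $0$ as $t\to T_+$. Fix $t$ close to
$T_+$. For $s$ near $t$, uniqueness of the zero then gives
\[
 \big(\lambda(s)/\mu(t),a(s)\big)=\Theta\big(\iota u(s)_{1/\mu(t)}\big).
\]
The right side is $C^1$ in $s$, since $\partial_tu$ is continuous in
$L^2\subset L^1(W^p\ud x)$.
\end{proof}

For $\{j,k\}=\{1,2\}$ we set
\[
 \bs g_j:=(\bs v_j)_{1/\lambda_j}-\bs U^{a_j},\qquad
 \bs w_j:=(\bs v_k)_{1/\lambda_j},\qquad
 \cN:=\|\bs g_1\|_\cE+\|\bs g_2\|_\cE.
\]
Thus $\bs w_j$ is the other bubble, seen at the scale $\lambda_j$, and
\begin{equation}\label{eq:hgw}
 \bs h_j=\bs g_j-\bs w_j.
\end{equation}
By Lemmas~\ref{lem:parts} and~\ref{lem:mod}, $\cN\to0$ and $\lambda_1/\lambda_2\to0$.
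The following lemma is all we need to know about the interaction.

\begin{lemma}\label{lem:key}
We have
\begin{gather}
 (\lambda_1/\lambda_2)^\kappa\lesssim\cN^2,\label{eq:lower}\\
 \|\bs w_j\|_*+\|w_j^p\|_*\lesssim\cN^2,\qquad j=1,2.\label{eq:w}
\end{gather}
In particular, $\cN>0$ and $\|\bs h_j\|_*\lesssim\cN$.
\end{lemma}

\begin{proof}
At each point, one of the two functions $v_j=(U^{a_j}+g_j)_{\lambda_j}$ vanishes.
Since $U^{a_j}\geq\frac12W$, this implies
\[
 \min(W_{\lambda_1},W_{\lambda_2})\leq2|(g_1)_{\lambda_1}|+2|(g_2)_{\lambda_2}|.
\]
On the ball $|x|^2\leq\lambda_1\lambda_2$, both functions
$W_{\lambda_j}=\big(\lambda_j+\frac{|x|^2}{N(N-2)\lambda_j}\big)^{-\kappa}$ are at least
$(2\lambda_2)^{-\kappa}$. Taking $L^{p+1}$ norms on this ball, and noting that
$\frac{N}{p+1}=\kappa$, we get
$\lambda_2^{-\kappa}(\lambda_1\lambda_2)^{\kappa/2}\lesssim\cN$. This is
\eqref{eq:lower}.

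Next, let $\sigma:=\lambda_k/\lambda_j$ and $\bs q:=(\bs g_k)_\sigma$, so that
$\|\bs q\|_\cE\leq\cN$. Outside the set $S:=\{U^{a_j}+g_j=0\}$, both components of
$\bs w_j$ vanish. Hence
\[
 \bs w_j=\mathbf 1_S\,(\bs U^{a_k})_\sigma+\mathbf 1_S\,\bs q.
\]
We have $0<U^{a_k}\leq2W$, and the second component of $\bs U^{a_k}$ is bounded in
$L^1\cap L^\infty$. By Lemma~\ref{lem:overlap} and \eqref{eq:lower}, the first term
therefore contributes $O(\cN^2)$ to \eqref{eq:w}. On $S$ we have
$W\leq\min(1,2|g_j|)$, so $W^p\lesssim|g_j|^\theta$ there for every $\theta\in[1,p]$.
By the H\"older and Sobolev inequalities, the second term contributes at most a
constant times
\[
 \int_SW^p\big(|q|+|q|^p+|\dot q|\big)\ud x\lesssim
 \int\Big(|g_j|^p|q|+|g_j||q|^p+|g_j|^{\frac{p+1}{2}}|\dot q|\Big)\ud x
 \lesssim\cN^{p+1}+\cN^{\frac{p+3}{2}}.
\]
Both exponents exceed $2$, so \eqref{eq:w} follows.
\end{proof}

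We now turn to the unstable components
\[
 b_j:=\omega(\bs P^{a_j},\bs h_j),\qquad j=1,2.
\]

\begin{proposition}\label{prop:b}
The functions $b_j$ are $C^1$, and
\[
 |b_j|\lesssim\cN,\qquad|\lambda_jb_j'-\nu b_j|\lesssim\cN^2.
\]
\end{proposition}

\begin{proof}
We omit the index $j$ and the superscript $a$. Let
\[
 m:=\lambda a'+\nu a,\qquad R:=f(U+h)-f(U)-f'(U)h.
\]
By \eqref{eq:nlw} and \eqref{eq:inv}, in the sense of distributions,
\begin{equation}\label{eq:h}
 \lambda\partial_t\bs h=\vD X(\bs U)\bs h+(0,R)+\lambda'\Lambda_\cE(\bs U+\bs h)-m\bs P.
\end{equation}
We only pair $\bs h$ with $\cZ_1$, $\cZ_2$ and the components of $\bs P$ and
$\partial_a\bs P$. Each such function $\phi$ satisfies
$|\phi|+|x\cdot\nabla\phi|\lesssim W^p$. Its pairings with the components of $\bs h$
and, after integration by parts, of $\Lambda_\cE\bs h$ are therefore
$O(\|\bs h\|_*)=O(\cN)$. In particular $|b|\lesssim\cN$. The pairings with $\bs h$ are
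$C^1$ in time and obey the product rule, because $\bs u$ is continuous in $\cE$,
$\partial_t\bs u$ is continuous in $L^2\times\dot H^{-1}$, and
$t\mapsto\phi_{\lambda(t)}$ is $C^1$ in $H^1\cap L^{\frac{2N}{N+2}}$.

\smallskip\noindent\textbf{Step 1.}
Since $(U+g)w=0$ and $w\geq0$, we have $f(U+h)=f(U+g)-w^p$. Thus
\[
 R=\big(f(U+g)-f(U)-f'(U)g\big)-w^p+f'(U)w.
\]
Using $W^p\leq2U$, Lemma~\ref{lem:taylor} and \eqref{eq:w}, we obtain
\begin{equation}\label{eq:R}
 \|R\|_*\lesssim\int\big(W^{p-1}g^2+|g|^{p+1}\big)\ud x+\cN^2\lesssim\cN^2.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Pairing the first component of \eqref{eq:h} with $\cZ_i$ and using \eqref{eq:orth}, we
find
\[
 \lambda'\la\cZ_i,\Lambda U+\Lambda h\ra-m\la\cZ_i,P\ra=-\la\cZ_i,\dot h\ra=O(\cN),
 \qquad i=1,2.
\]
The matrix of this system for $(\lambda',m)$ is $M+O(|a|+\cN)$. Hence
\begin{equation}\label{eq:param}
 |\lambda'|+|m|\lesssim\cN.
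\end{equation}

\smallskip\noindent\textbf{Step 3.}
We insert \eqref{eq:h} into
$\lambda b'=\lambda a'\,\omega(\partial_a\bs P,\bs h)+\omega(\bs P,\lambda\partial_t\bs h)$.
By \eqref{eq:DX} and $\omega(\bs P,\Lambda_\cE\bs U)=\omega(\bs P,\bs P)=0$, the result
is
\[
 \lambda b'-\nu b=m\,\omega(\partial_a\bs P,\bs h)
 +\lambda'\,\omega(\bs P,\Lambda_\cE\bs h)+\la P,R\ra.
\]
Each term on the right is $O(\cN^2)$, by \eqref{eq:param} and \eqref{eq:R}.
\end{proof}

\subsection{Coercivity}

\begin{proposition}\label{prop:energy}
We have $\cN^2\lesssim|a_1b_1|+|a_2b_2|$.
\end{proposition}

\begin{proof}
By scale invariance, $E(\bs v_j)=E(\bs U^{a_j}+\bs g_j)$. Recall that $E$ is $C^2$,
$\bs U^{a_j}\to\bs W$ and $\bs g_j\to0$. Taylor's formula at $\bs U^{a_j}$, with
\eqref{eq:DE} and \eqref{eq:iso}, gives
\[
 E(\bs v_j)=E(\bs W)-\nu a_j\,\omega(\bs P^{a_j},\bs g_j)
 +\tfrac12\|\dot g_j\|_{L^2}^2+\tfrac12\la Lg_j,g_j\ra+o(\cN^2).
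\]
From \eqref{eq:hgw}, \eqref{eq:w} and \eqref{eq:orth} we get
\[
 \omega(\bs P^{a_j},\bs g_j)=b_j+O(\cN^2),\qquad\la\cZ_i,g_j\ra=O(\cN^2).
\]
Since $a_j\to0$ and $\cN\to0$, inequality \eqref{eq:coer} yields, for some $c_2>0$,
\[
 E(\bs v_j)-E(\bs W)\geq c_2\|\bs g_j\|_\cE^2-\nu a_jb_j-o(\cN^2).
\]
We add these inequalities for $j=1,2$. By Lemma~\ref{lem:parts} the left sides sum to
zero, and the claim follows.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B:=\max(|b_1|,|b_2|)$. This function is continuous, and it tends to $0$ because
$B\lesssim\cN$. By Lemma~\ref{lem:key} and Proposition~\ref{prop:energy},
\[
 0<\cN^2\lesssim(|a_1|+|a_2|)B.
\]
So $B>0$ and $\cN^2=o(B)$. By Proposition~\ref{prop:b}, there is $t_1<T_+$ such that
\[
 B>0\quad\text{and}\quad|\lambda_jb_j'-\nu b_j|\leq\tfrac\nu2B
 \qquad\text{on }[t_1,T_+),\quad j=1,2.
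\]
Being positive and continuous with limit $0$, the function $B$ attains its maximum
over $[t_1,T_+)$ at some time $t_*$. Choose $j$ with $|b_j(t_*)|=B(t_*)$. Then
\[
 \lambda_j(t_*)\,|b_j|'(t_*)\geq\tfrac\nu2B(t_*)>0.
\]
Hence $B(t)\geq|b_j(t)|>B(t_*)$ for $t$ slightly larger than $t_*$, a contradiction.
\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{lem:overlap}
If $\sigma>0$ and $\|\psi\|_{L^1}+\|\psi\|_{L^\infty}\lesssim1$, then
\[
 \|W_\sigma\|_*+\|(W_\sigma)^p\|_*+\|\psi_{\underline\sigma}\|_*
 \lesssim\min(\sigma,\sigma^{-1})^\kappa.
\]
\end{lemma}

\begin{proof}
Since $W^p\leq W$ and $-\Delta W_\sigma=(W_\sigma)^p$,
\[
 \|(W_\sigma)^p\|_*\leq\int W(W_\sigma)^p\ud x=\int W^pW_\sigma\ud x=\|W_\sigma\|_*.
\]
The first integral is at most $\|(W_\sigma)^p\|_{L^1}=\sigma^\kappa\|W^p\|_{L^1}$, and
the second is at most $\sigma^{-\kappa}\|W^p\|_{L^1}$. Likewise,
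$\|\psi_{\underline\sigma}\|_*$ is bounded both by $\sigma^{N/2}\|\psi\|_{L^1}$ and by
$\sigma^{-N/2}\|\psi\|_{L^\infty}\|W^p\|_{L^1}$, and $N/2>\kappa$.
\end{proof}

\begin{lemma}\label{lem:taylor}
For real numbers $U>0$ and $g$,
\[
 U\,|f(U+g)-f(U)-f'(U)g|\lesssim U^{p-1}g^2+|g|^{p+1}.
\]
\end{lemma}

\begin{proof}
If $|g|\leq U/2$, this is Taylor's formula. Otherwise every term on the left is
$O(|g|^{p+1})$.
\end{proof}

\end{document}
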